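\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{question}[lemma]{Open question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Su}{\mathbb{S}}
\newcommand{\fm}{\operatorname{fm}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\begin{document}

\title{Chain folding and the size of minimal finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every connected simplicial complex of dimension $d$ with $T$ simplices has a finite model with $O(T^{d/(d+1)})$ points, and that in each dimension $d\geq 2$ there are closed manifolds which attain this bound up to a constant factor. In particular, the minimal finite models of the closed surface of genus $g$ have $\Theta(g^{2/3})$ points, although $O(g^{1/2})$ vertices are enough to triangulate it.

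We also find the order of growth in a question of Cianci and Ottina on Moore spaces. The minimal finite models of $M(\Z_n,1)$ have $\Theta((\log n)^{2/3})$ points, whereas for fixed $k\geq 2$ and almost all $n$ those of $M(\Z_n,k)$ have $\Theta((\log n)^{1/2})$ points.
\end{abstract}

\maketitle

\section{Introduction}

McCord \cite{McC} discovered that the poset of simplices of a finite simplicial complex $K$, viewed as a finite topological space, has the weak homotopy type of $K$. A finite space with this property is called a \emph{finite model} of $K$. We write $\fm(K)$ for the number of points of a \emph{minimal} finite model, that is, of a smallest one. If $K$ has $T$ simplices, McCord's construction gives $\fm(K)\leq T$.

The value of $\fm$ is known for few spaces. Barmak and Minian \cite{BM} computed it for spheres and for graphs, and found that a wedge of $g$ circles needs about $2\sqrt g$ points. Cianci and Ottina \cite{CO} obtained the values $13$, $16$ and $16$ for the projective plane, the torus and the Klein bottle, the first of which Adamaszek \cite{Ad} had established by computer. Further work has dealt with spaces with few points \cite{DO,MT} and with models by acyclic categories \cite{Car}. As far as we know, not even the order of growth of $\fm$ was known for the closed surfaces. For the surface of genus $g$, McCord's model has $O(g)$ points, while the number of vertices of a minimal triangulation \cite{JR,Rin}, or of a smallest complex of the same homotopy type \cite{BoM}, gives a lower bound of order $g^{1/2}$.

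In this article we determine, in every dimension, how much McCord's bound can be improved. We prove in theorem \ref{theo_main} that
\[
\fm(K)\leq C_d\,T^{d/(d+1)}
\]
for every connected complex $K$ of dimension $d\geq1$ with $T$ simplices, where $C_d$ depends only on $d$. This is best possible up to the value of $C_d$, as it is attained by connected sums of $d$--dimensional tori or real projective spaces (theorem \ref{theo_sums}). For surfaces, neither of the two bounds above is of the right order: the minimal finite models of the surface of genus $g$, orientable or not, have $\Theta(g^{2/3})$ points (theorem \ref{theo_surfaces}).

Cianci and Ottina also constructed a model of the Moore space $M(\Z_n,k)$ with $4n+2k+3$ points and asked whether it is minimal \cite[Section 7]{CO}. For large $n$ it is not, since the familiar presentation of $\Z_n$ by repeated squaring already yields $O(\log n)+2k$ points. The real problem is to find the order of growth, and we solve it in section \ref{section_Moore}. We prove that the torsion subgroup of $H_1(X)$ has order at most $\exp(CN^{3/2})$ if $X$ has $N$ points, and deduce that $\fm(M(\Z_n,1))=\Theta((\log n)^{2/3})$ for all $n\geq2$. For $k\geq 2$ the exponent drops to $1/2$, which is optimal for almost all $n$. For comparison, Newman \cite{New} showed that a finite abelian group $G$ is the torsion subgroup of $H_1$ of a simplicial complex with $O((\log\#G)^{1/2})$ vertices.

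The upper bound comes from a technique that we call \emph{chain folding}, developed in section \ref{section_folding}. It packs $q^{d+1}$ simplices into a poset with $(d+1)q^d$ points in such a way that the relations forced by transitivity do not alter the homotopy type. Sections \ref{section_setting_up} and \ref{section_main} connect these packings according to the incidences of an arbitrary complex. We do this with the homotopy colimits of posets studied in \cite{FM}, changing the address of a simplex a few letters at a time, as is done in switching networks \cite{Ben}. The lower bound of section \ref{section_surfaces} adapts to posets the greedy construction of graph spanners \cite{ADDJS}.

All our results concern a fixed dimension or suspensions. They do not settle the questions of \cite{CO} on projective spaces and tori of growing dimension, which we discuss in the last section.

\section{Preliminaries}

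We collect here the notation and the standard results that will be needed. The book \cite{Bar} is a general reference for finite spaces.

\subsection*{Finite spaces}

Every finite space is homotopy equivalent to a finite T$_0$--space, and these are the same as finite posets. For a finite poset $X$ and $x\in X$ we write $U_x=\{a : a\leq x\}$ and $F_x=\{a : a\geq x\}$. We denote by $|X|$ the order complex of $X$, whose simplices are the nonempty chains, and we identify simplicial complexes with their realizations. By \cite{McC}, $X$ is a finite model of a CW-complex $Z$ if and only if $|X|\simeq Z$. Order-preserving maps $f\leq g$ induce homotopic maps of order complexes. The poset $\Su X$, obtained by adding two incomparable points $+$ and $-$ above all of $X$, is a model of the suspension of $|X|$.

We will use the nerve theorem \cite[Theorem 10.6]{Bjo}: if a finite complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

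\subsection*{Homotopy colimits}

Let $B$ be a finite poset and let $b\mapsto Y_b$ be a functor from $B$ to spaces. Its homotopy colimit is obtained by gluing one copy of $Y_{b_0}\times\Delta^s$ for each chain $b_0<\dots<b_s$. If a commutative square of such functors is a homotopy pushout at every $b$, then so is the square of their homotopy colimits. In a homotopy pushout square, two parallel arrows have homotopy equivalent mapping cones.

If $b\mapsto Q_b$ is a functor from $B$ to finite posets, let $\int Q$ be the set of pairs $(b,x)$ with $x\in Q_b$, where $(b,x)\leq(b',x')$ if $b\leq b'$ and the image of $x$ in $Q_{b'}$ is at most $x'$. Thomason's theorem \cite{Tho} gives a homotopy equivalence $\hocolim_B|Q_b|\simeq|\int Q|$ which is natural in $Q$ (see also \cite{FM}). In particular, the mapping cone of an order-preserving map $X\to X'$ has a finite model with $\#X+\#X'+1$ points, functorial in the map, which we also call its \emph{mapping cone}.

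\section{Chain folding}\label{section_folding}

Identifying points of a disjoint union of chains produces a smaller poset, but transitivity then creates new chains. In this section we describe identifications for which all the new chains can be collapsed.

\begin{lemma}\label{lemma_paths}
Let $\Gamma$ be a finite directed multigraph without directed cycles in which any two directed paths with the same endpoints coincide. Let $Q$ be its set of vertices, ordered by reachability. Then $\Gamma$ is a deformation retract of $|Q|$.
\end{lemma}

\begin{proof}
Each interval $[x,y]$ of $Q$ is the chain of vertices of the unique path from $x$ to $y$. Thus $\Gamma$ is the subcomplex of $|Q|$ formed by the chains whose minimum and maximum span an interval with at most two points. Group the other chains by their minimum $x$ and maximum $y$, and remove the groups in order of decreasing $\#[x,y]$. When the turn of $(x,y)$ comes, the chains that contain $x$ and $y$ are exactly the sets between $\{x,y\}$ and $[x,y]$. Hence removing them is a collapse.
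\end{proof}

\begin{definition}
Let $J$ be a nonempty finite linearly ordered set. Let $E$ be a finite set of distinct words, whose letters are indexed by a common set, and let $O_j$, $j\in J$, be pairwise disjoint sets of indices. For $e\in E$, the \emph{label} $\lambda_j(e)$ is the word obtained from $e$ by erasing the letters with index in $O_j$. The \emph{folded poset} $Q$ consists of the pairs $(j,\lambda_j(e))$, with the order generated by the relations $(j,\lambda_j(e))<(j',\lambda_{j'}(e))$ for $j<j'$ and $e\in E$.
\end{definition}

\begin{ex}
Let $E$ consist of all the words of length $d+1$ on $q$ letters, and let $\lambda_j$ erase the $j$--th letter. Then $q^{d+1}$ chains of height $d$ are folded into a poset with $(d+1)q^d$ points. This is the source of the exponent $d/(d+1)$.
\end{ex}

Let $\Delta^J$ be the simplex with vertex set $J$ and let $Y=E\times\Delta^J$. The assignment $(e,j)\mapsto(j,\lambda_j(e))$ defines a simplicial map $Y\to|Q|$.

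\begin{prop}\label{prop_folding}
Let $A\subseteq Y$ be a subcomplex of dimension at most one which contains all the vertices, and suppose that every edge of $A$ has an endpoint in $E\times\{\min J\}$. Let $Q'$ be the poset with the same points as $Q$ whose strict relations are the images of the edges of $A$. Then
\[
\begin{array}{ccc}
A&\longrightarrow&Y\\
\downarrow&&\downarrow\\
|Q'|&\longrightarrow&|Q|
\end{array}
\]
is a homotopy pushout square.
\end{prop}

\begin{proof}
Since the sets $O_j$ are disjoint, any two of the labels of a word determine it. Hence distinct edges of $A$ have distinct images, and $|Q'|$ is obtained from $A$ by identifying the vertices with the same image. Let $\overline Y$ be obtained from $Y$ by the same identifications of vertices. It is the pushout of $|Q'|\leftarrow A\hookrightarrow Y$, so we must show that $\overline Y\to|Q|$ is a homotopy equivalence.

Let $\Gamma\subseteq\overline Y$ be the union of the edges $\{e\}\times\{j,j'\}$ with $j<j'$ consecutive in $J$, directed upwards. Each simplex of $Y$ deformation retracts onto the path through its vertices, so $\overline Y$ deformation retracts onto $\Gamma$. The order of $Q$ is reachability in $\Gamma$. By \ref{lemma_paths}, it is enough to check that directed paths in $\Gamma$ are determined by their endpoints.

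Consider a path through consecutive levels $j_0<\dots<j_s$, whose edges come from the words $e_1,\dots,e_s$. Then $\lambda_{j_t}(e_t)=\lambda_{j_t}(e_{t+1})$ for $1\leq t<s$. None of $\lambda_{j_1},\dots,\lambda_{j_s}$ erases a letter with index in $O_{j_0}$. Thus these letters are the same in all the words $e_t$, and they can be read from the final label $\lambda_{j_s}(e_s)$. The remaining letters of $e_1$ form the initial label $\lambda_{j_0}(e_1)$. So the endpoints determine $e_1$, and by induction they determine the whole path.
\end{proof}

\section{Setting up}\label{section_setting_up}

We now prepare a complex for folding. Fix $d\geq1$ and write $[d]=\{0,\dots,d\}$. A \emph{coloured complex} is a finite simplicial complex $K$ whose vertices have colours in $[d]$, adjacent vertices having different colours. If $H$ is a nonempty subset of the colours of a simplex $\sigma$, then $\sigma|_H$ denotes the face of $\sigma$ with colour set $H$.

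\subsection*{Reducing the degrees}

\begin{lemma}\label{lemma_degree}
For each $\varepsilon>0$ there is a constant $C=C(d,\varepsilon)$ such that every connected complex $K_0$ of dimension at most $d$ with $T$ simplices is homotopy equivalent to a coloured complex $K$ with the following properties.
\begin{enumerate}
\item $K$ has at most $CT$ simplices.
\item Each vertex of $K$ lies in at most $CT^\varepsilon$ simplices.
\item $K$ has a spanning tree each of whose edges has an endpoint of colour $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lceil (d+1)/\varepsilon\rceil$ and $p=\lceil T^{1/h}\rceil$. For $i\in[d]$, let $G_i$ be the complete rooted $p$--ary tree of depth $h$, and identify the $i$--simplices of $K_0$ with distinct leaves of $G_i$. Let $c$ be a nonempty chain of simplices of $K_0$. Define $\Pi_c\subseteq G_0\times\dots\times G_d$ as the product whose $i$--th factor is the path from the root to the $i$--simplex of $c$, or the root alone if $c$ has no $i$--simplex. Let $L_c$ be the set of points of $\Pi_c$ with at least one coordinate in $c$, and let $L=\bigcup_c L_c$.

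Then $L$ is a cubical complex of dimension at most $d$. It has $O(T)$ cells, because there are $O(T)$ chains and each $\Pi_c$ has at most $(2h+1)^{d+1}$ cells. Each vertex of $L$ lies in at most $(p+2)^{d+1}=O(T^\varepsilon)$ cells.

For an $i$--simplex $\sigma$ of $K_0$ let $Z_\sigma=\{y\in L : y_i=\sigma\}$. These subcomplexes cover $L$. Since $Z_\sigma$ meets $L_c$ only if $\sigma\in c$, a family of them has a common point exactly when its indices form a chain. In that case the intersection is contracted by sliding all the other coordinates to the roots. The nerve is the barycentric subdivision of $K_0$, and so $L\simeq K_0$.

Let $K$ be the barycentric subdivision of $L$, with the barycentre of each cell coloured by the dimension of the cell. Properties (1) and (2) follow from the estimates for $L$. Every cell of $L$ has a vertex, and two incident cells have a vertex in common. Hence the edges of $K$ with an endpoint of colour $0$ form a connected spanning subgraph, which gives (3).
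\end{proof}

In the rest of this section, $K$ is a coloured complex with at most $T\geq2$ simplices in which every vertex lies in at most $D$ simplices. Here and in section \ref{section_main}, implied constants depend only on $d$.

\subsection*{Types}

Let $\ell=2^{d+1}d^2(d+1)$. A \emph{type} is a sequence
\[
b=(J_0\subseteq I_0\subseteq J_1\subseteq I_1\subseteq\dots\subseteq J_\ell\subseteq I_\ell)
\]
of nonempty subsets of $[d]$. We put $b\leq b'$ if $J_i\subseteq J_i'$ and $I_i'\subseteq I_i$ for all $i$. The resulting poset $B$ depends only on $d$.

Let $E_b$ be the set of simplices of $K$ with colour set $I_\ell$, and let $Y_b=E_b\times\Delta^{J_0}$. For $b\leq b'$, the restriction $\sigma\mapsto\sigma|_{I'_\ell}$ and the inclusion $J_0\subseteq J_0'$ define a map $Y_b\to Y_{b'}$. This makes $b\mapsto Y_b$ a functor. There are compatible maps $Y_b\to K$ which identify $\{\sigma\}\times\Delta^{J_0}$ with $\sigma|_{J_0}$. For a subcomplex $A\subseteq K$, let $A_b\subseteq Y_b$ be the preimage of $A$.

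\begin{lemma}\label{lemma_hocolim}
For every subcomplex $A\subseteq K$, the natural map $\hocolim_B A_b\to A$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The pairs $(b,\sigma)$ with $\sigma\in E_b$ correspond to the sequences of simplices
\[
r=(\sigma_0\subseteq\tau_0\subseteq\dots\subseteq\sigma_\ell\subseteq\tau_\ell),
\]
where $\sigma_i=\sigma|_{J_i}$ and $\tau_i=\sigma|_{I_i}$. Let $R$ be the poset of these sequences, with $r\leq r'$ if $\sigma_i\subseteq\sigma_i'$ and $\tau_i'\subseteq\tau_i$ for all $i$. A chain of $R$ amounts to a chain $b_0<\dots<b_s$ together with an element of $E_{b_0}$. Therefore
\[
\hocolim_B A_b=\bigcup_{\rho\in A}\rho\times|R_\rho|\subseteq A\times|R|,
\qquad\text{where } R_\rho=\{r\in R:\rho\subseteq\sigma_0\}.
\]
Let $\phi_k:R_\rho\to R_\rho$ replace the first $k$ entries of a sequence by $\rho$. Each $\phi_k$ is order-preserving, $\phi_{k+1}\leq\phi_k$ for even $k$, and $\phi_{k+1}\geq\phi_k$ for odd $k$. As $\phi_0$ is the identity and $\phi_{2\ell+2}$ is constant, $|R_\rho|$ is contractible.

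Adding a simplex $\rho$ to $A$ attaches $\rho\times|R_\rho|$ to the homotopy colimit along $\partial\rho\times|R_\rho|$. The result now follows from the gluing lemma, by induction on the number of simplices.
\end{proof}

\subsection*{Addresses}

A \emph{position} is a triple $\omega=(i,a,c)$ with $1\leq i\leq\ell$, $a,c\in[d]$ and $a\neq c$. The set $\Omega$ of positions has $m=\ell d(d+1)$ elements. Let $q=\lceil(2T)^{1/m}\rceil$, so that $2T\leq q^m=O(T)$. An \emph{addressing} is an injective map $\alpha$ from the simplices of $K$ to $\{1,\dots,q\}^\Omega$. For $\sigma\in E_b$, the \emph{mixed address} $\alpha^b(\sigma)$ is the word whose letter in position $\omega=(i,a,c)$ is $\alpha_\omega(\sigma|_{J_i})$.

\begin{lemma}\label{lemma_address}
There are an addressing $\alpha$ and a function $\kappa$ on the vertices of $K$, taking $O(D^2\log T)$ values, with the following property. For every type $b$, a simplex $\sigma\in E_b$ is determined by $\alpha^b(\sigma)$ together with the values of $\kappa$ at its vertices, listed by colour.
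\end{lemma}

\begin{proof}
Choose the addressing uniformly at random, and let $k=\lceil\log_2(q^m\#B)\rceil+2^{d+3}$. Fix a type $b$, a word $\beta$ and $k$ pairwise disjoint simplices of $E_b$. For each of these simplices $\sigma$, the equation $\alpha^b(\sigma)=\beta$ prescribes $m$ letters in all, distributed among the addresses of at most $d+1$ faces of $\sigma$. Reveal the addresses of these faces one at a time. Given the previous ones, each is uniform on a set of at least $q^m/2$ words, so it has $s$ prescribed letters with probability at most $2q^{-s}$. Hence all $k$ simplices have mixed address $\beta$ with probability at most $(2^{d+1}q^{-m})^k$. Summing over all choices gives at most
\[
q^m\,\#B\binom Tk(2^{d+1}q^{-m})^k\leq q^m\,\#B\,(2^de/k)^k\leq q^m\,\#B\,2^{-k}<1 .
\]
So we can fix $\alpha$ such that no $k$ pairwise disjoint simplices of any $E_b$ share a mixed address. Among the simplices of $E_b$ with a given mixed address, a maximal disjoint family has fewer than $k(d+1)$ vertices, and each of those simplices contains one of these vertices. Thus there are $O(D\log T)$ such simplices.

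Join two distinct vertices of $K$ if, for some $b$, they belong to simplices of $E_b$ with the same mixed address. This graph has maximum degree $O(D^2\log T)$. Let $\kappa$ be a greedy proper colouring of it. Two distinct simplices of $E_b$ with the same mixed address differ in the vertex of some colour, and $\kappa$ distinguishes these two vertices.
\end{proof}

\section{Small finite models of simplicial complexes}\label{section_main}

We can now prove our general upper bound. The proof folds every $Y_b$, compatibly with the maps between them. The labels have no room to spare when $J_0=[d]$. Whenever an address is being changed, however, some colour is missing from $I_0$, and the positions of this colour provide the room that the change requires.

\begin{theo}\label{theo_main}
For every $d\geq1$ there is a constant $C_d$ such that every connected simplicial complex of dimension at most $d$ with $T$ simplices has a finite model with at most $C_d\,T^{d/(d+1)}$ points.
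\end{theo}

\begin{proof}
Let $\varepsilon=1/(5d(d+1)^2)$. By \ref{lemma_degree}, after enlarging $T$ by a constant factor, we may assume that the complex is a coloured complex $K$ with at most $T\geq 2$ simplices and $D=O(T^\varepsilon)$. Let $A$ be a spanning tree as in \ref{lemma_degree}(3), and let $\alpha$ and $\kappa$ be given by \ref{lemma_address}.

\underline{Step 1}: \emph{the labels.} Fix a type $b$. To $\sigma\in E_b$ we assign the word formed by
\begin{itemize}
\item the letters $\alpha_\omega(\sigma|_H)$, for all $\omega=(i,a,c)\in\Omega$ and all $H$ with $J_i\subseteq H\subseteq I_i$;
\item if $J_1\neq[d]$, also the values of $\kappa$ at the vertices of $\sigma$, listed by colour.
\end{itemize}
Distinct simplices receive distinct words. For $J_1=[d]$ the word is just $\alpha(\sigma)$, and for $J_1\neq[d]$ this is \ref{lemma_address}.

Say that the position $(i,a,c)$ is \emph{owned} by $a$ if $a\in I_0$, and by $c$ otherwise. For $j\in J_0$, let $\lambda_j^b(\sigma)$ be obtained from the word of $\sigma$ by erasing all the letters $\alpha_\omega(\sigma|_H)$ such that $j$ owns $\omega$. Each position has a single owner, so we obtain a folded poset $Q_b$. The subcomplex $A_b\subseteq Y_b$ satisfies the hypotheses of \ref{prop_folding}. Let $Q_b'$ be the corresponding poset.

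\underline{Step 2}: \emph{functoriality.} Let $b\leq b'$ and $j\in J_0$. Then $j\in J_0'\subseteq I_0'\subseteq I_0$. It follows that a position owned by $j$ in $b$ is also owned by $j$ in $b'$. Moreover, $J_i'\subseteq H\subseteq I_i'$ implies $J_i\subseteq H\subseteq I_i$, and $J_1'\neq[d]$ implies $J_1\neq[d]$. Consequently, $\lambda_j^{b'}(\sigma|_{I_\ell'})$ is obtained from $\lambda_j^b(\sigma)$ by deleting a set of letters which does not depend on $\sigma$.

These deletions are order-preserving maps $Q_b\to Q_{b'}$ and $Q_b'\to Q_{b'}'$. They make $Q$ and $Q'$ functors on $B$, and the squares of \ref{prop_folding} are natural in $b$.

\underline{Step 3}: \emph{the homotopy type.} Taking homotopy colimits of these squares gives a homotopy pushout. By \ref{lemma_hocolim}, its top row is equivalent to the inclusion $A\to K$. By Thomason's theorem, its bottom row is equivalent to $|\int Q'|\to|\int Q|$. Therefore the mapping cone of $\int Q'\to\int Q$ is a finite model of $K/A$, and $K/A\simeq K$ because $A$ is a tree. This model has $1+2\sum_{b\in B}\#Q_b$ points.

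\underline{Step 4}: \emph{the number of points.} Since $\#B$ depends only on $d$, it suffices to show that each $\lambda_j^b$ takes $O(q^{\ell d^2})=O(T^{d/(d+1)})$ values. Note that $j$ always owns the $\ell d$ positions $(i,j,c)$.

If $J_1=[d]$, each position contributes one letter to the word. So $\lambda_j^b$ has at most $m-\ell d=\ell d^2$ letters, as required.

If $J_1\neq[d]$, there is a colour $a\notin I_0$, and $j$ also owns the $\ell$ positions $(i,a,j)$. A position $(i,a',c)$ contributes more than one letter only if $J_i\neq I_i$. This happens for at most $d$ values of $i$, and then the position contributes at most $2^d$ letters. Hence the number of letters of $\lambda_j^b$ that come from $\alpha$ is at most
\[
\ell d^2-\ell+d\cdot d(d+1)\cdot2^d=\ell d^2-\ell/2 .
\]
The list of values of $\kappa$ can be chosen in $O\big((T^{2\varepsilon}\log T)^{d+1}\big)$ ways. This is $O(q^{\ell/2})$, because $q^{\ell/2}\geq T^{1/(2d(d+1))}$ and $2\varepsilon(d+1)<1/(2d(d+1))$. The result follows.
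\end{proof}

Define the \emph{length} of a group presentation as the number of generators plus the sum of the lengths of the relators. The $2$--complex of a presentation of length $T\geq1$ can be triangulated with $O(T)$ simplices, which gives the following consequence.

\begin{coro}\label{coro_presentation}
The $2$--complex of a presentation of length $T\geq1$ has a finite model with $O(T^{2/3})$ points.
\end{coro}

\section{Minimal finite models of surfaces and connected sums}\label{section_surfaces}

In this section we show that theorem \ref{theo_main} is optimal. The reason is that a finite space cannot support many independent cup products. For a point $x$ of a finite poset we write $u(x)=\#U_x$, and we regard the pairs $x<y$ as the edges of the order complex.

\begin{lemma}\label{lemma_forest}
Let $X$ be a poset with $N\geq1$ points and let $S$ be a set of edges of $|X|$. Suppose that, for every $a\in X$, the edges of $S$ contained in $F_a$ form a forest. Then
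\[
\sum_{(x<y)\in S}\frac{u(x)}{u(y)}<N .
\]
\end{lemma}

\begin{proof}
Fix $a$, consider the forest on the vertex set $F_a$, and choose a root in each component. Assign to each edge $x<y$ its endpoint $z$ farther from the root. This assignment is injective, it misses the roots, and $u(z)\leq u(y)$. Hence
\[
\sum_{(x<y)\in S,\ x\geq a}\frac1{u(y)}<\sum_{z\geq a}\frac1{u(z)} .
\]
Now add over $a\in X$. An edge $x<y$ occurs $u(x)$ times on the left, and a point $z$ occurs $u(z)$ times on the right.
\end{proof}

\begin{theo}\label{theo_cup}
Let $X$ be a finite T$_0$--space with $N\geq 1$ points, let $\F$ be a field and let $d\geq1$. There is a subspace $W\subseteq H^1(X;\F)$ of codimension less than $N^{1+1/d}$ such that the product of any $d$ elements of $W$ is zero.
\end{theo}

\begin{proof}
Call an edge $x<y$ \emph{short} if $u(y)\leq N^{1/d}u(x)$. Let $S$ be a set of short edges which is maximal subject to the hypothesis of \ref{lemma_forest}. Then $\#S<N^{1+1/d}$. Let $W$ consist of the classes of the simplicial $1$--cocycles that vanish on $S$. Its codimension is at most $\#S$.

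By maximality, any other short edge forms a cycle with edges of $S$ inside some $F_a$. This cycle bounds, since $|F_a|$ is a cone. Thus a cocycle that vanishes on $S$ vanishes on every short edge.

In a chain $x_0<\dots<x_d$ we have $u(x_d)/u(x_0)\leq N$, so one of the edges $x_{i-1}<x_i$ is short. Therefore, if the cocycles $\gamma_1,\dots,\gamma_d$ vanish on $S$,
\[
(\gamma_1\smile\dots\smile\gamma_d)(x_0<\dots<x_d)=\prod_{i=1}^d\gamma_i(x_{i-1}<x_i)=0.\qedhere
\]
\end{proof}

\begin{theo}\label{theo_surfaces}
There is a constant $C$ such that every closed connected surface $\Sigma$ other than the sphere satisfies
\[
\Big(\frac{2-\chi(\Sigma)}2\Big)^{2/3}<\fm(\Sigma)\leq C\,\big(2-\chi(\Sigma)\big)^{2/3}.
\]
\end{theo}

\begin{proof}
The standard presentation of $\pi_1(\Sigma)$ has length $O(2-\chi(\Sigma))$ and its $2$--complex is $\Sigma$, so the upper bound follows from \ref{coro_presentation}. The space $H^1(\Sigma;\F_2)$ has dimension $2-\chi(\Sigma)$ and its cup product pairing is nondegenerate. Hence a subspace on which the pairing vanishes has codimension at least $(2-\chi(\Sigma))/2$. The lower bound follows from \ref{theo_cup} with $d=2$.
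\end{proof}

If $\Sigma$ is aspherical, the lower bound holds for every connected finite space $X$ with $\pi_1(X)\cong\pi_1(\Sigma)$. Indeed, the classifying map $|X|\to\Sigma$ induces an isomorphism on $H^1$ and a monomorphism on $H^2$. So the exponent in \ref{coro_presentation} cannot be lowered even if we only ask for the right fundamental group.

The next theorem applies, for instance, to the torus and to the real projective space of dimension $d$.

\begin{theo}\label{theo_sums}
Let $M$ be a closed connected PL manifold of dimension $d\geq2$ which has classes $\gamma_1,\dots,\gamma_d\in H^1(M;\F_2)$ with nonzero product. Let $M_g$ be a connected sum of $g$ copies of $M$. Then $M_g$ has a triangulation with $O(g)$ simplices, and
\[
(g/2d)^{d/(d+1)}<\fm(M_g)\leq C_M\,g^{d/(d+1)},
\]
where $C_M$ depends only on $M$.
\end{theo}

\begin{proof}
Fix a triangulation of $M$ with two disjoint $d$--simplices and use them to join the copies in a row. This triangulates $M_g$ with $O(g)$ simplices, and \ref{theo_main} gives the upper bound.

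Let $p_i:M_g\to M$ be the collapse onto the $i$--th summand. It has degree one modulo $2$, and classes of positive degree pulled back from different summands have product zero. For $v\in\F_2^g$ put $\iota_k(v)=\sum_i v_i\,p_i^*\gamma_k$. Then
\[
\big\langle\iota_1(v)\cdots\iota_{d-1}(v)\,\iota_d(w),[M_g]\big\rangle=\sum_i v_iw_i .
\]
Suppose that $M_g$ has a finite model with $N$ points, and let $W$ be given by \ref{theo_cup}. The subspace $\bigcap_k\iota_k^{-1}(W)$ of $\F_2^g$ has codimension less than $dN^{1+1/d}$, and it is orthogonal to itself for the standard bilinear form. Thus $g/2<dN^{1+1/d}$.
\end{proof}

\section{Minimal finite models of Moore spaces}\label{section_Moore}

Let $M(\Z_n,k)$ be obtained by attaching a $(k+1)$--cell to $S^k$ with degree $n\geq2$. Its cohomology is too small for theorem \ref{theo_cup} to be of use, so we bound the torsion of a finite space directly. We write $\tors G$ for the torsion subgroup of an abelian group $G$, and begin with an estimate for determinants.

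\begin{lemma}\label{lemma_det}
Let $G$ be an abelian group given by a finite presentation whose set of generators is a disjoint union $V\sqcup S$, where $S=S_0\sqcup S_1\sqcup\cdots$. Let $V_t\subseteq V$ for $t\geq0$, and let $\nu>0$ satisfy $\#S_t\leq 2^{-t}\nu$ and $\#V_t\leq4^t\nu$ for all $t$. Suppose that
\begin{enumerate}
\item each relator has the form $v-v'+s$, where $v,v'\in V\cup\{0\}$ and $s$ is a signed sum of at most nine elements of $S$;
\item if an element of $S_t$ occurs in $s$, then $v$ or $v'$ belongs to $V_t\cup\{0\}$.
\end{enumerate}
Then $\log\#\tors G\leq C\nu$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
The order of $\tors G$ divides every minor of the relation matrix whose size is the rank. So it suffices to bound the determinant of a nonsingular square submatrix. Setting the omitted generators equal to $0$ preserves the hypotheses, and hence we may assume that the relation matrix itself is square and nonsingular. When $v=v'$ in a relator, we take $v=v'=0$. If a column indexed by $V$ has only one nonzero entry, we delete it together with the row of that entry. This does not change the absolute value of the determinant, so we may assume that there is no such column.

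View each row as an edge $vv'$ of a multigraph on $V\cup\{0\}$. The sum of all the degrees is $2\#V+2\#S$, and every vertex of $V$ has degree at least two. Therefore the degrees of the vertices in $V_t\cup\{0\}$ add up to at most $2\#V_t+2\#S\leq6\cdot4^t\nu$. By (2), this bounds the number of rows that involve $S_t$. So the $\ell_1$--norms of the columns indexed by $S_t$ add up to at most $54\cdot4^t\nu$.

The columns indexed by $V$ are part of the incidence matrix of a directed graph, so their minors are $0$ or $\pm1$. By Laplace expansion, the determinant is bounded in absolute value by the product of the $\ell_1$--norms of the columns indexed by $S$. Use the inequality of arithmetic and geometric means within each $S_t$, and the fact that $(a/x)^x$ increases for $0<x\leq a/e$. We obtain
\[
\log|\det|\leq\sum_{t\geq0}2^{-t}\nu\log(54\cdot8^t)=O(\nu).\qedhere
\]
\end{proof}

\begin{theo}\label{theo_torsion}
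There is a constant $C$ such that $\log\#\tors H_1(X;\Z)\leq CN^{3/2}$ for every finite T$_0$--space $X$ with $N$ points.
\end{theo}

\begin{proof}
We may assume that $N$ is large. Let $G$ be the abelian group with generators $[x,y]$ for $x\leq y$ and relations
\begin{equation}\label{eq_rel}
[x,z]=[x,y]+[y,z]\qquad(x\leq y\leq z).
\end{equation}
This is the group of $1$--chains of $|X|$ modulo boundaries. It contains $H_1(X)$ with free quotient, so $\tors G=\tors H_1(X)$. We will transform this presentation into one to which \ref{lemma_det} applies.

Let $X^-=\{x:u(x)\leq\sqrt N\}$, which is closed downwards, and let $X^+=X-X^-$. Put $\rho_t=2^{-t}\sqrt N$ and $t_0=\lceil\frac14\log_2N\rceil$. The \emph{level} of $y\in X^-$ is the integer $t\geq0$ with $\rho_t/2<u(y)\leq\rho_t$. The \emph{level} of $y\in X^+$ is the largest $t\leq t_0$ with $u(y)>2^t\sqrt N$. Let $V$ be the set of generators $[x,z]$ with $x\in X^-$ and $z\in X^+$.

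\underline{Step 1}: \emph{the lower part.} Let $S_t^-$ be the set of generators $[x,y]$ with $y\in X^-$ of level $t$. Then $\#S_t^-\leq\rho_tN$. For each $z\in X^+$, choose a maximal family of points $r<z$ of $X^-$, all of level $t$, whose sets $U_r$ are pairwise disjoint. It has at most $2N/\rho_t$ members. Let $V_t^-\subseteq V$ consist of the pairs $[r,z]$ obtained in this way, so that $\#V_t^-\leq2^{t+1}N^{3/2}$.

Let $y<z$, with $y\in X^-$ of level $t$ and $z\in X^+$. By maximality we can fix $[r,z]\in V_t^-$ and $h\in U_r\cap U_y$. For every $x\leq y$, replace \eqref{eq_rel} by
\begin{equation}\label{eq_low}
[x,z]=[r,z]+[h,r]-[h,y]+[x,y].
\end{equation}
These relations hold in $G$, because $[h,r]+[r,z]=[h,y]+[y,z]$. Conversely, \eqref{eq_rel} is recovered by subtracting the instance $x=y$ of \eqref{eq_low} and using $[y,y]=0$, which is a relation within $X^-$. The last three terms of \eqref{eq_low} belong to $S_t^-$.

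\underline{Step 2}: \emph{the upper part.} Let $t\leq t_0$, so that $\rho_t\geq N^{1/4}/2$. Choose $H_t\subseteq X$ by including each point independently with probability $4^{-t}$. By Chernoff's inequality, some choice satisfies $\#H_t\leq2\rho_t^2$ and $\#(U_y\cap H_t)\geq\rho_t/2$ for all $y\in X^+$ of level $t$. For each such $y$, fix a set $H(y)\subseteq U_y\cap H_t$ with $\lceil\rho_t/2\rceil$ elements. For each $z\in X^+$, choose a maximal family $P_t(z)$ of points $r\leq z$ of $X^+$, all of level $t$, whose sets $H(r)$ are pairwise disjoint. Then $\#P_t(z)\leq4\rho_t$.

Introduce new generators $\langle h,y\rangle_t$ for $y\in X^+$ of level $t$ and $h\in H(y)$, and $\langle r,z\rangle_t$ for $r\in P_t(z)$. For each of them, add the defining relation $\langle a,a'\rangle_t=[a,a']$. These generators form a set $S_t^+$ with $\#S_t^+\leq5\rho_tN$.

If $y\leq z$ are in $X^+$ and $y$ has level $t$, there are $r\in P_t(z)$ and $h\in H(y)\cap H(r)$. Then
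\begin{equation}\label{eq_up}
[y,z]=\langle h,r\rangle_t+\langle r,z\rangle_t-\langle h,y\rangle_t
\end{equation}
holds in $G$. We use \eqref{eq_up} to eliminate all the generators $[y,z]$ with $y,z\in X^+$.

Let $V_t^+$ be the set of pairs $[x,y]\in V$ with $y$ of level $t$. For $t<t_0$ we have $\#V_t^+\leq2^{t+1}N^{3/2}$, and for $t=t_0$ we have $\#V_t^+\leq N^2\leq4^tN^{3/2}$. For $t>t_0$ we take $S_t^+$ and $V_t^+$ to be empty.

\underline{Step 3}: \emph{conclusion.} Put $S_t=S_t^-\sqcup S_t^+$, $V_t=V_t^-\cup V_t^+$ and $\nu=6N^{3/2}$. The bounds on cardinalities required by \ref{lemma_det} hold, and there are four kinds of relations.
\begin{itemize}
\item Relations \eqref{eq_rel} within $X^-$ or within $X^+$ have at most nine terms, none of them in $V$.
\item The defining relations of the new generators have at most four terms, at most one of them in $V$.
\item Relations \eqref{eq_low} involve $[x,z]$, an element of $V_t^-$ and three elements of $S_t^-$.
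\item Relations \eqref{eq_rel} with $x\in X^-$ and $y\in X^+$ of level $t$ involve $[x,z]$, the element $[x,y]$ of $V_t^+$ and three elements of $S_t^+$.
\end{itemize}
All of them satisfy (1) and (2) of \ref{lemma_det}, and the theorem follows.
\end{proof}

For the upper bounds we use the binary expansion of $n$. Write $t=\lfloor\log_2n\rfloor$, and choose $\delta_r\in\{0,1\}$ so that the recursion $n_0=1$, $n_{r+1}=2n_r+\delta_r$ ends with $n_t=n$.

\begin{theo}\label{theo_Moore1}
There are constants $c,C>0$ such that, for all $n\geq2$,
\[
c\,(\log n)^{2/3}\leq\fm(M(\Z_n,1))\leq C\,(\log n)^{2/3}.
\]
More generally, for every nontrivial finite abelian group $G$, the smallest finite space $X$ with $H_1(X;\Z)\cong G$ has $\Theta((\log\#G)^{2/3})$ points.
\end{theo}

\begin{proof}
The lower bounds follow from \ref{theo_torsion}. Consider the presentation
\[
\langle a_0,\dots,a_t\mid a_{r+1}=a_r^2a_0^{\delta_r}\ (0\leq r<t),\ a_t=1\rangle,
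\]
which has length $O(\log n)$. Without its last cell, its $2$--complex collapses onto the circle $a_0$, and the loop $a_t$ has degree $n$ in this circle. So the $2$--complex is homotopy equivalent to $M(\Z_n,1)$, and \ref{coro_presentation} applies. For general $G$, apply \ref{coro_presentation} to the wedge of these complexes over a decomposition of $G$ into cyclic groups.
\end{proof}

After one suspension, maps can be added at the cost of a constant factor in the number of points. This leads to smaller models.

\begin{theo}\label{theo_Moore2}
There is a constant $C$ such that $\fm(M(\Z_n,k))\leq C\sqrt{\log n}+2k$ for all $n,k\geq2$. On the other hand, for every $k$ and every $x\geq2$, at most $\sqrt x$ integers $n$ satisfy $\fm(M(\Z_n,k))\leq\sqrt{\log_2x}$.
\end{theo}

\begin{proof}
Let $s=\lceil\sqrt{t+1}\,\rceil$. The elements $e_r=(r\bmod s,\ r\bmod(s+1))$ of $\Z_s\times\Z_{s+1}$ are distinct for $0\leq r\leq t$. A subset $\Gamma\subseteq\Z_s\times\Z_{s+1}$ defines a poset on $\Z_s\sqcup\Z_{s+1}$ in which $a<a'$ when $(a,a')\in\Gamma$. Let $W_\Gamma$ be the mapping cone of the identity map from the antichain on the same set to this poset. It has $4s+3$ points and is a model of a wedge of circles indexed by $\Gamma$. A pair of self-maps of $\Z_s$ and $\Z_{s+1}$ that carries $\Gamma$ into $\Gamma'$ induces a map $W_\Gamma\to W_{\Gamma'}$, which acts on $H_1$ by the corresponding map of bases. Put $W=W_{\{e_0,\dots,e_t\}}$.

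Given order-preserving maps $f_1,\dots,f_l:W_\Gamma\to W$, let $Z$ be the product of $W_\Gamma$ with the fence $1<2>3<\dots>2l-1$, together with a point $p$ above $W_\Gamma\times\{1\}$ and a point $p'$ above $W_\Gamma\times\{2l-1\}$. Then $|Z|$ is a cylinder on $|W_\Gamma|$ with both ends coned off. Naming the two new points of $\Su W$ by their signs, define an order-preserving map $Z\to\Su W$ by
\[
(y,2i-1)\mapsto f_i(y),\qquad (y,2i)\mapsto(-1)^i,\qquad p\mapsto+,\qquad p'\mapsto(-1)^l .
\]
It runs through the suspensions of $f_1,\dots,f_l$ in alternating directions. So, up to a global sign, it induces on $H_2$ the suspension of $\sum_i(-1)^{i}(f_i)_*$. Inserting constant maps, we can realize any fixed integer combination of maps $W_\Gamma\to W$ with $\#Z=O(s)$.

For $\delta=0,1$, let $\Gamma_\delta=\{e_r:r<t,\ \delta_r=\delta\}$. The inclusion, the translation by $(1,1)$ and the pair of zero maps send $e_r\in\Gamma_\delta$ to $e_r$, $e_{r+1}$ and $e_0$ respectively. Thus we can realize $e_r\mapsto e_{r+1}-2e_r-\delta e_0$ on $\Gamma_\delta$. We also realize the inclusion of $\{e_t\}$. Attach to $\Su W$ the cones of these three maps. The resulting poset has $O(s)$ points and is simply connected. The three maps together give a monomorphism $\Z^{t+1}\to H_2(\Su W)=\Z^{t+1}$ with cokernel $\Z_n$. Hence the only nonzero reduced homology group of the poset is $H_2=\Z_n$, and it is a model of $M(\Z_n,2)$. Each further suspension adds two points, which proves the upper bound.

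Every poset has a linear extension, so there are at most $\sum_{j=1}^N2^{\binom j2}\leq2^{N^2/2}$ nonempty posets with at most $N$ points, up to isomorphism. Each is a model of $M(\Z_n,k)$ for at most one $n$. Taking $N=\lfloor\sqrt{\log_2x}\rfloor$ proves the second assertion.
\end{proof}

\section{Open questions}

We close with three problems that our methods leave unsolved.

\subsection{Surfaces}

The constant given by our proof of theorem \ref{theo_main} is very large, and we have not tried to optimize it.

\begin{question}
Let $\Sigma_g$ be the orientable surface of genus $g$. Does $\fm(\Sigma_g)/g^{2/3}$ converge, and to what limit?
\end{question}

\subsection{Simply connected complexes}

Theorems \ref{theo_cup} and \ref{theo_torsion} both depend on the fundamental group. For simply connected complexes of dimension $d\geq3$, theorems \ref{theo_main} and \ref{theo_Moore2} place the best exponent between $1/2$ and $d/(d+1)$.

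\begin{question}
What is the optimal exponent in theorem \ref{theo_main} for simply connected complexes?
\end{question}

\subsection{Real projective spaces and tori}

Cianci and Ottina \cite{CO} ask whether their models of the real projective $n$--space and of the $n$--torus, with $(3^{n+1}-1)/2$ and $4^n$ points, are minimal. Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV} proved a lower bound $\exp(\Omega(\sqrt n))$ for the number of vertices of any complex of either homotopy type, and showed that it is attained by triangulations of projective spaces. Theorem \ref{theo_surfaces} shows that finite models may need many more points than triangulations need vertices.

\begin{question}
Does the size of the minimal finite models of the real projective $n$--space grow exponentially with $n$?
\end{question}

\end{document}
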